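\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\vmin}{V_{\min}}
\newcommand{\vmax}{V_{\max}}

\begin{document}
\title{Dispersion and High--Rate Reliability\\ of Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two classical theorems describe the best codes for a discrete memoryless channel near capacity: Strassen's normal approximation, and the exactness of the random coding exponent. We extend both to indecomposable finite--state channels, allowing intersymbol interference, hidden states, continuous outputs, insertions and deletions. For every such channel, the logarithm of the optimal code size is $nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n)$, where $V_\epsilon$ is the smallest or largest information variance rate of a capacity--achieving stationary input. If the smallest one, $\vmin$, is positive, then the reliability function equals Gallager's exponent on an interval below capacity and behaves like $(C-R)^2/(2\vmin)$. We prove positivity for Gaussian intersymbol interference channels with finite constellations, for noisy Markov channels, and for the deletion channel. Both theorems also hold for Gaussian channels with interference of unlimited but summable memory, and the first holds for noncoherent Gauss--Markov fading.
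\end{abstract}

\section{Introduction}

A standard way to analyze a channel with memory is to compare it with a reference channel that is already understood. Atar and Merhav \cite{AM} did this with the logarithmic probability comparison bound (LPCB) of \cite{ACD}. Using memoryless references, they bounded the error exponents of channels with intersymbol interference (ISI), long range interference, fading and hidden Markov erasures. Their upper and lower bounds approach each other as these effects become weak. This leaves open the true performance of a fixed channel with memory.

For a discrete memoryless channel (DMC), the performance near the capacity $C$ is known. The largest size of a code of length $n$ and error probability $\epsilon$ satisfies
\begin{equation}\label{normal}
\ln M^*(n,\epsilon)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n),
\end{equation}
where $V_\epsilon$ is the dispersion \cite{Str,Hay,PPV}. Also, the random coding and sphere--packing exponents agree above the critical rate \cite{SGB}.

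For channels with memory, capacity theorems \cite{BBT,Dob} and the random coding exponent \cite[Section 5.9]{Gal} are classical. The expansion \eqref{normal} has been proved in special cases, including additive Markov noise \cite{Hay}, the Gilbert--Elliott channel \cite{GE}, and channels whose state is known at both ends \cite{TT}. In these cases the optimal input is explicit. Sphere--packing bounds for Markovian channels go back at least to \cite{Ega}, and zero--rate exponents for a class of finite--state channels were found in \cite{Mer}. To our knowledge, neither \eqref{normal} nor the behavior of the reliability function near capacity was known for general finite--state channels, for binary signaling over a Gaussian ISI channel, or for the deletion channel.

The objective of this paper is to settle these two questions. The difficulty is that the optimal input is unknown and has no known mixing properties, so the usual central limit theorems do not apply. We show that optimality can replace mixing. If an input nearly achieves capacity, the outputs of adjacent blocks share little information. This forces the fluctuations of the information density to be a sum of local terms, which are independent given the input.

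The main results are the following.
\begin{itemize}
\item The expansion \eqref{normal} for every channel that satisfies one comparison bound, including all indecomposable finite--state channels, with or without synchronization errors (Theorem \ref{disp});
\item The exact reliability function of these finite--state channels at high rates, and its quadratic behavior at capacity, whenever $\vmin>0$ (Theorem \ref{rel});
\item Positivity of $\vmin$ for ISI, noisy Markov and deletion channels;
\item Extensions to interference of unlimited memory and to Gauss--Markov fading.
\end{itemize}
Like the capacity of these channels, the formulas are limits over the block length. The input alphabet is finite throughout, and low rates are not addressed.

Several tools are borrowed. Deriving a central limit theorem by dyadic splitting is familiar from the study of random walks \cite{LG,ASS}. The Chebyshev estimate in the converse is of the Wolfowitz--Augustin type, as used for good codes in \cite{PV}. Guard intervals and side information at block boundaries are standard devices.

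Section 2 presents the comparison bound, and Section 3 derives its consequences for the information density. Section 4 contains the coding theorems and the main examples. Section 5 treats two channels that are not finite--state. The longer proofs are in the appendix.

\medskip
{\it Notation.} Logarithms are natural. $\Phi$ is the standard normal distribution function and $\|\cdot\|_q$ is the $L^q$ norm. $D$ is the Kullback--Leibler divergence and $D_\alpha(P\|Q)=(\alpha-1)^{-1}\ln\E_P(dP/dQ)^{\alpha-1}$ is the R\'enyi divergence, which is $\alpha$ times that of \cite{AM}. For an interval $B$ of times, $X_B=(X_t)_{t\in B}$. Constants $c,c_q,\ldots$ may change from line to line. They may depend on the channel, but not on block lengths or input laws.

\section{Channel models and the comparison bound}\label{sec2}

Let $\calX$ be a finite input alphabet, $|\calX|\ge2$. A channel is described by i.i.d.\ noise variables $U_1,U_2,\ldots$, independent of the input, and measurable maps $F_n$ with standard Borel ranges. For an interval $B$ put
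\[
Y_B=F_{|B|}(X_B,U_B).
\]
This is the output when the channel is restarted at the beginning of $B$. Its conditional law for $|B|=n$ is denoted by $W_n(\cdot|x)$. Given the input, the outputs for disjoint intervals are independent. The information density is
\[
\imath(X;Y)=\ln\frac{\Pr(X|Y)}{\Pr(X)}=\ln\frac{dP_{Y|X}}{dP_Y}(Y).
\]
For a partition of $B$ into intervals $B_1,\ldots,B_m$, we write
\[
\tilde Y=(Y_{B_1},\ldots,Y_{B_m}),\qquad L=\sum_j\ln(|B_j|+1).
\]

\begin{definition}
A channel is {\em almost memoryless} if for every $q\ge1$, every input law and every such partition,
\begin{equation}\label{comp}
\|\imath(X_B;Y_B)-\imath(X_B;\tilde Y)\|_q\le c_qL.
\end{equation}
\end{definition}

Two elementary tail bounds will be used. First, a log--likelihood ratio $\kappa=\ln(dP/dQ)$ satisfies
\begin{equation}\label{llr}
P(\kappa<-t)\le e^{-t},\qquad\text{hence}\qquad \E_P|\kappa|\le\E_P\kappa+2.
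\end{equation}
Second, let $Z$ be discrete and let $\ell$ be a {\it length function}, meaning $\sum_ze^{-\ell(z)}\le1$. For any random variable $T$,
\begin{equation}\label{kraft}
\Pr\{-\ln\Pr(Z|T)>\ell(Z)+t\}\le e^{-t}.
\end{equation}
Since $\imath(X;Y,Z)-\imath(X;Y)=\ln\Pr(Z|X,Y)-\ln\Pr(Z|Y)$, it follows that
\begin{equation}\label{side}
\|\imath(X;Y,Z)-\imath(X;Y)\|_q\le2\|\ell(Z)\|_q+c_q.
\end{equation}

\subsection*{Finite--state channels}

A finite--state channel has a finite state set $\calS$. Given the input letter and the state, it draws the next state together with an output word of bounded length over a standard Borel alphabet. The receiver sees the concatenation of these words. Words of length one give the usual model, and other lengths allow insertions and deletions. We write $W_n^s$ for the channel started at $s$, and $W_n=W_n^{s_0}$ for a fixed $s_0$. A random initial state is modeled by adding a starting state.

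For $u\in\calX^\nu$, call a state {\it $u$--accessible} if it has positive probability after the input $u$ from every initial state. We always assume {\it indecomposability}: for some $\nu$, every $u\in\calX^\nu$ has an accessible state. This is Gallager's condition \cite[Theorem 4.6.3]{Gal}. Let $p>0$ be the smallest probability of reaching a specified $u$--accessible state under the input $u$. Let $\theta<1$ be the largest probability of ending at a state that is not $u$--accessible. Both extrema range over all $u$ and all initial states. Put
\begin{equation}\label{rho0}
\rho_0=\frac{\ln(1/\theta)}{\nu\ln|\calX|}\in(0,\infty].
\end{equation}

To realize the channel, let $U_t$ contain an independent draw of (word, next state) for each pair (input letter, state). Then $Y_B$ is the output of the run that enters $B$ in state $s_0$.

\begin{lemma}\label{fsc}
Consider a finite--state channel and a partition of $B$. Let $Y$ be the output of the run over $B$ from any initial state. There are a discrete variable $Z$ and a length function $\ell$ such that
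\begin{enumerate}
\item[(i)] each of the channels $x\mapsto(Y,Z)$ and $x\mapsto(\tilde Y,Z)$ is obtained by processing the output of the other;
\item[(ii)] $\E[e^{\lambda\ell(Z)}|X=x]\le e^{cL}$ for all $x$, where $\lambda>0$ depends only on the channel.
\end{enumerate}
Consequently \eqref{comp} holds, even with $Y$ in place of $Y_B$.
\end{lemma}

\begin{proof}
In $B_j$, compare the long run with the restarted run. They move independently until their states meet, and coincide afterwards. Let $\tau_j$ be the number of steps of $B_j$ that begin in different states. Two independent runs agree after $\nu$ steps with probability at least $p^2$. Hence, given $x$ and the noise before $B_j$, the probability that $\tau_j>i\nu$ is at most $(1-p^2)^i$.

For each $j$, let $Z$ record $\tau_j$, together with the inputs and both state paths during these $\tau_j$ steps. Let it also record the lengths of the two outputs during these steps, and of the common output $K_j$ during the rest of $B_j$. For large $c$, the function $\ell(Z)=c(L+\sum_j\tau_j)$ is a length function. Successive conditioning gives (ii).

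The list $K=(K_j)$ is a function of $(Y,Z)$, and also of $(\tilde Y,Z)$. Given $x$ and all state paths, the words drawn are independent, each with a law determined by its input letter and state transition. Thus, given $(x,Z,K)$, the law of the words outside $K$ depends only on $Z$. Both channels are therefore equivalent to $x\mapsto(K,Z)$, which proves (i).

By (i), $\imath(X_B;Y,Z)=\imath(X_B;\tilde Y,Z)$. By (ii), $\|\ell(Z)\|_q\le c_qL$. Now apply \eqref{side}.
\end{proof}

\section{Implications on the information density}\label{sec3}

In this section the channel is almost memoryless. For a law $P$ on $\calX^n$, let $I(P)$ be the mutual information over $W_n$, and set
\[
C_n=\max_PI(P),\qquad\Delta(P)=C_n-I(P),\qquad V(P)=\E\,{\rm Var}[\imath(X;Y)|X].
\]
The deficiency $\Delta$ is convex. Both $\Delta$ and $V$ are continuous, by dominated convergence with respect to $\sum_xW_n(\cdot|x)$. For a random input $X$, let $P_B$ be the law of $X_B$, and put
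\[
\imath_B=\imath(X_B;Y_B),\qquad d_B=\E[\imath_B|X],\qquad\xi_B=\imath_B-d_B,\qquad\Delta_B=\Delta(P_B).
\]
Given $X$, the variables $\xi_B$ for disjoint intervals are independent and centered.

\begin{lemma}\label{basic}
(a) The limit $C=\lim C_n/n$ exists, and $|C_n-nC|\le c\ln(n+1)$.\\
(b) For every partition, $\sum_j\Delta_{B_j}\le\Delta_B+cL$ and $\|\imath_B-\sum_j\imath_{B_j}\|_1\le\Delta_B+cL$.\\
(c) $\Pr\{d_B>C_{|B|}+t\}\le e^{-t}$. Hence $\E|d_B-C_{|B|}|\le\Delta_B+2$.\\
(d) $\|\xi_B\|_q\le c_q|B|^{7/10}$ for every $q\ge2$.
\end{lemma}

\begin{proof}
We have $\imath(X_B;\tilde Y)=\sum_j\imath_{B_j}-\kappa$, where $\kappa$ is the log--likelihood ratio of the law of $\tilde Y$ to the product of its marginals. Here $\E\kappa\ge0$, and $\kappa=0$ for independent input blocks. So \eqref{comp} gives $|C_{|B|}-\sum_jC_{|B_j|}|\le cL$. In particular,
\[
|C_{mk}/(mk)-C_k/k|\le c\ln(k+1)/k\quad\text{for all }m,k,
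\]
which implies (a). Taking expectations also gives $\sum_j\Delta_{B_j}+\E\kappa\le\Delta_B+cL$. With \eqref{comp} and \eqref{llr}, this proves (b).

Let $\calA$ be the event in (c). Let $Q$ and $Q'$ be the output laws of $P_B$ and $P_B(\cdot|\calA)$. Since $Q'\le Q/\Pr(\calA)$,
\[
C_{|B|}+t\le\E[d_B|\calA]=I(P_B(\cdot|\calA))+D(Q'\|Q)\le C_{|B|}-\ln\Pr(\calA).
\]

For (d), let $n=|B|$ and cut $B$ into $m=\lceil n/l\rceil$ intervals of length at most $l=\lceil n^{1/3}\rceil$. Let $\tilde Y^{(j)}$ be $\tilde Y$ without its $j$-th entry. Then
\[
\imath(X_B;\tilde Y)-\imath(X_B;\tilde Y^{(j)})=\ln\Pr(X_{B_j}|\tilde Y)-\ln\Pr(X_{B_j}|\tilde Y^{(j)}),
\]
and by \eqref{kraft} this has $L^q$ norm at most $c_ql$. Reveal $X$ and then the entries of $\tilde Y$ in order. By conditional independence, subtracting $\imath(X_B;\tilde Y^{(j)})$ does not change the $j$-th martingale difference of $\imath(X_B;\tilde Y)$. So each difference has norm at most $c_ql$. Burkholder's inequality and \eqref{comp} give $\|\xi_B\|_q\le c_q(l\sqrt m+m\ln(l+1))\le c_qn^{7/10}$.
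\end{proof}

The bound (d) is far from the desired order $\sqrt n$. Its role is to convert the $L^1$ bound in (b) into an $L^2$ bound that can be summed over scales.

\begin{proposition}\label{local}
Let $|B|=n$.\\
(a) If $k\le n$ and $B$ is partitioned into at most $n/k+2$ intervals of length at most $k$, then
\begin{equation}\label{loc}
\Big\|\xi_B-\sum_j\xi_{B_j}\Big\|_2^2\le c\big(nk^{-1/6}+\Delta_Bn^{4/5}\big).
\end{equation}
(b) Let $J$ be finite--valued, with $(J,X)$ independent of the noise. Let $\xi_B^J$ be defined like $\xi_B$, from the conditional law $P_{B|J}$. Then
\[
\|\xi_B-\xi_B^J\|_2^2\le c\,(1+I(J;Y_B))\,n^{4/5},\qquad I(J;Y_B)=\E\Delta(P_{B|J})-\Delta_B.
\]
\end{proposition}

\begin{proof}
If $\|\delta\|_9\le ch^{7/10}$, then H\"older's inequality gives
\begin{equation}\label{interp}
\|\delta\|_2^2\le\|\delta\|_1^{7/8}\|\delta\|_9^{9/8}\le c(1+\|\delta\|_1)h^{63/80}.
\end{equation}

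(a) Merge neighboring intervals in pairs, leaving the last one alone if necessary, and repeat until only $B$ remains. After $i$ rounds there are at most $9n/h$ intervals, of length at most $h=2^ik\le6n$. For an interval $F=F'\cup F''$ formed in this round, let $\delta_F=\xi_F-\xi_{F'}-\xi_{F''}$. Lemma \ref{basic}(b),(d) and \eqref{interp} give
\[
\|\delta_F\|_2^2\le c(1+\Delta_F)h^{4/5}.
\]
The variables $\delta_F$ of one round are orthogonal. By Lemma \ref{basic}(b) again,
\[
\Big\|\sum_F\delta_F\Big\|_2^2\le ch^{4/5}\Big(\Delta_B+\frac nh\ln(h+1)\Big)\le c(\Delta_Bh^{4/5}+nh^{-1/6}).
\]
Take square roots and sum the two geometric series over the rounds.

(b) The two information densities differ by the log--likelihood ratio $\imath(J;Y_B)$, whose mean is $I(P_B)-\E I(P_{B|J})$. Apply \eqref{llr}, Lemma \ref{basic}(d) and \eqref{interp}.
\end{proof}

\subsection*{The variance rate}

Let $\calP^*$ be the set of stationary input processes $P$ whose $n$--dimensional marginals satisfy $I(P_n)/n\to C$. Lemma \ref{basic}(b) gives $m\Delta(P_k)\le\Delta(P_{mk})+cm\ln(k+1)$. Letting $m\to\infty$, we see that a stationary $P$ lies in $\calP^*$ exactly when
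\begin{equation}\label{opt}
\Delta(P_k)\le c\ln(k+1)\quad\text{for all }k.
\end{equation}
Thus $\calP^*$ is weakly compact. It is nonempty, as shown in Appendix \ref{a1}.

For $P\in\calP^*$, cut $\{1,\ldots,n\}$ into intervals of length $k$ and a remainder, and let $n\to\infty$ in \eqref{loc}. All limit points of $\sqrt{V(P_n)/n}$ lie within $ck^{-1/12}$ of $\sqrt{V(P_k)/k}$. Therefore
\begin{equation}\label{rate}
v(P)=\lim_{n\to\infty}\frac{V(P_n)}n\ \text{ exists, and }\ \Big|\sqrt{v(P)}-\sqrt{V(P_k)/k}\Big|\le ck^{-1/12}.
\end{equation}
The convergence is uniform, so $v$ is finite and continuous on $\calP^*$. Define
\[
\vmin=\min_{P\in\calP^*}v(P),\qquad\vmax=\max_{P\in\calP^*}v(P).
\]
The next result requires no stationarity, and so it applies to codes.

\begin{proposition}\label{clt}
For each $n$ in an infinite set, take a random input of length $n$. Cut $\{1,\ldots,n\}$ into intervals $B$ of length $h=h_n\le n$, the last possibly shorter. Suppose that
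\begin{equation}\label{hyp}
h\to\infty,\qquad h^{4/5}\sum_B\Delta_B=o(n).
\end{equation}
Put $T_n=n^{-1/2}\sum_B\xi_B$. Then $\{T_n^2\}$ is uniformly integrable. Every weak limit of $T_n$ has the law of $\sigma N$, where $N$ is standard normal and $\sigma\ge0$ is independent of $N$, with $\sigma^2\in[\vmin,\vmax]$.
\end{proposition}

See Appendix \ref{a1} for the proof.

\section{Applications to channel coding}\label{sec4}

\subsection{Generalities}

\subsubsection*{The normal approximation}

Let $M^*(n,\epsilon)$ be the largest number of messages that can be sent over $W_n$ with error probability at most $\epsilon$.

\begin{theorem}\label{disp}
For every almost memoryless channel and every $\epsilon\in(0,1)$, under either the average or the maximal error criterion,
\[
\ln M^*(n,\epsilon)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n),
\qquad
V_\epsilon=\begin{cases}\vmin,&\epsilon<1/2,\\ \vmax,&\epsilon\ge1/2.\end{cases}
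\]
In particular, this holds for every indecomposable finite--state channel.
\end{theorem}

The proof is in Appendix \ref{a2}. It assumes neither positive transition probabilities nor a unique optimal input, and it allows $V_\epsilon=0$.

\subsubsection*{The reliability function}

Let $P_e(n,R)$ be the least average error probability with $\lceil e^{nR}\rceil$ messages. Let $E_*(R)$ and $E^*(R)$ be the lower and upper limits of $-n^{-1}\ln P_e(n,R)$. For a channel $W$ with finitely many inputs and for $\rho>0$, put
\[
G(W,P)=\int\Big(\sum_xP(x)W(y|x)^{1/(1+\rho)}\Big)^{1+\rho}dy,\qquad
C(W,\rho)=-\frac1\rho\ln\min_PG(W,P),
\]
where $dy$ is any dominating measure. We use the following known facts \cite{Gal,SGB,Nak1,Nak2}. The R\'enyi capacity $C(W,\rho)$ satisfies
\begin{equation}\label{radius}
C(W,\rho)=\min_Q\max_xD_{1/(1+\rho)}(W(\cdot|x)\|Q).
\end{equation}
It is additive over products, nonincreasing in $\rho$, and not increased by output processing. The function $\rho\,C(W,\rho)$ is Lipschitz, with constant the logarithm of the number of inputs. For $\rho\le1$ there is a code with $M$ messages and error probability at most $(M-1)^\rho G(W,P)$. Finally, the sphere--packing bound states that for memoryless uses of $W$, the error exponent at any rate above $r$ is at most $\sup_{\rho>0}\rho[C(W,\rho)-r]$.

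Write $C_n(\rho)=C(W_n,\rho)$, recall \eqref{rho0}, and put $\bar\rho=\min\{1,\rho_0\}$.

\begin{theorem}\label{rel}
Consider an indecomposable finite--state channel.\\
(a) For finite $\rho\in(0,\rho_0]$, the limit $C(\rho)=\lim C_n(\rho)/n$ exists and does not depend on $s_0$.\\
(b) If $\rho_1\le\rho_0$ is finite and $R>C(\rho_1)$, then $E^*(R)\le\sup_{0<\rho\le\rho_1}\rho[C(\rho)-R]$. Consequently,
\begin{equation}\label{exact}
E_*(R)=E^*(R)=\sup_{0<\rho\le\bar\rho}\rho[C(\rho)-R]\qquad\text{for }R>C(\bar\rho).
\end{equation}
(c) As $\rho\downarrow0$, $C(\rho)=C-\rho\vmin/2+o(\rho)$. If $\vmin>0$, then $C(\bar\rho)<C$, and the exponent \eqref{exact} equals
\[
(1+o(1))\frac{(C-R)^2}{2\vmin}\qquad\text{as }R\uparrow C.
\]
\end{theorem}

The proof is in Appendices \ref{a3} and \ref{a4}. The right side of \eqref{exact} is Gallager's random coding exponent. When $\theta=0$, we have $\rho_0=\infty$, and (b) is the full sphere--packing bound for $R>\inf_\rho C(\rho)$. The exponent is then determined wherever that bound is attained at some $\rho\le1$, just as for a DMC.

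\subsubsection*{A lower bound on the dispersion}

To apply (c) we need $\vmin>0$. A change of measure gives a criterion.

\begin{proposition}\label{cr}
Let $a,\Gamma>0$. Suppose that for each small $\eta>0$ and infinitely many $n$ there is a channel $W_n^\eta$ on $\calX^n$ with capacity at most $n(C-a\eta)+o(n)$, and with
\[
\max_xD(W_n^\eta(\cdot|x)\|W_n(\cdot|x))\le n\big(\Gamma\eta^2/2+o(\eta^2)\big).
\]
Then $\vmin\ge a^2/\Gamma$.
\end{proposition}

\begin{proof}
Jensen's inequality gives $D_{1/(1+\rho)}(P\|Q)\le D(P'\|Q)+D(P'\|P)/\rho$ for all $P'$. In \eqref{radius}, take $Q$ to be the optimal output law of $W_n^\eta$. This yields
\[
C(\rho)\le C-a\eta+\big(\Gamma\eta^2/2+o(\eta^2)\big)/\rho.
\]
Set $\eta=a\rho/\Gamma$ and compare with Theorem \ref{rel}(c).
\end{proof}

\subsection{Intersymbol interference and noisy Markov channels}\label{noisy}

Call a finite--state channel {\it noisy} if its output words have length one, and the output laws given the input letter and the state transition have pairwise finite $D_2$. The following channels are noisy and have $\theta=0$ for a suitable $\nu$.
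\begin{itemize}
\item The Gaussian ISI channel $Y_t=\sum_{i=0}^kh_iX_{t-i}+N_t$, with any taps and any finite constellation.
\item The binary channel $Y_t=(a_tX_t)\oplus N_t$ of \cite{AM}, where $a_t$ is a function of an irreducible aperiodic finite Markov chain and $0<\Pr\{N_t=1\}<1$.
\item A Gaussian channel whose gain is a function of such a chain, unknown to both terminals.
\end{itemize}

\begin{proposition}\label{pos}
A noisy finite--state channel with $\theta=0$ and $C>0$ has $\vmin>0$.
\end{proposition}

\begin{proof}
Divide the input into $m$ frames of length $k+\nu$. Define $W_n^\eta$ by independently replacing the first $k$ letters of each frame, with probability $\eta$, by a word drawn from a law attaining $C_k$. Let $\zeta_j$ record whether frame $j$ is changed, and the new word if so. For any input $X$,
\begin{equation}\label{super}
C_n\ge I(X,\zeta;Y)\ge I(X;Y)+\sum_jI(\zeta_j;Y|X).
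\end{equation}
Condition on frame $j$ being changed. Revealing its initial state adds at most $\ln|\calS|$ to the information. By Lemma \ref{fsc} with one block, each summand is therefore at least $\eta(C_k-c\ln(k+1))$. This is at least $\eta$ for a large fixed $k$. So the capacity of $W_n^\eta$ is at most $C_n-m\eta$.

Given the input and the initial state of a frame, the law of its output and final state changes from some $P$ to $(1-\eta)P+\eta P'$. The last $\nu$ inputs are unchanged and $\theta=0$, so every final state possible under $P'$ is possible under $P$. Since the channel is noisy, $D_2(P'\|P)<\infty$. Hence $D((1-\eta)P+\eta P'\|P)\le c\eta^2$. The chain rule bounds the total divergence by $cm\eta^2$, and Proposition \ref{cr} applies.
\end{proof}

Thus the reliability function of each of these channels is exactly known on an interval below capacity, at any strength of the interference or fading for which $C>0$.

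\subsection{The deletion channel}

The binary deletion channel removes each input bit independently with probability $d\in(0,1)$. It has one state, so $\theta=0$, and its capacity $C$ is positive \cite{MD}.

Let $W_n^\eta$ have deletion probability $d+\eta$. It is a deletion channel with probability $\eta/(1-d)$ followed by the original channel. Conditioning on the length of the intermediate word and using Lemma \ref{basic}(a) bounds its capacity by $nC(1-\eta/(1-d))+c\ln(n+1)$. Its divergence from $W_n$ is at most that between the deletion patterns, so we may take $\Gamma=1/(d(1-d))$. Proposition \ref{cr} gives
\[
\frac{d}{1-d}\,C^2\le\vmin\le\vmax<\infty.
\]
The deletion channel therefore obeys \eqref{normal} with a nonzero dispersion, and \eqref{exact} holds on a nonempty interval below its capacity.

\section{Other applications}\label{sec5}

\subsection{Interference with unlimited memory}

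Let $Y_t=g(X_t,X_{t-1},\ldots)+N_t$, with i.i.d.\ standard normal noise and with all inputs before time $1$ equal to a fixed letter. Let $\gamma_j$ be the supremum of $|g(x)-g(x')|$ over sequences that agree in their first $j$ entries. Assume $\sum_{j\ge0}\gamma_j<\infty$. This is a stationary case of the interference model of \cite{AM}. It includes ISI with $\sum_jj|h_j|<\infty$.

\begin{theorem}
Theorems \ref{disp} and \ref{rel} hold for this channel, with $\rho_0=\infty$. If $C>0$, then $\vmin>0$.
\end{theorem}

\begin{proof}
Let $\mu(x)$ be the vector of noiseless outputs. When $x$ is sent, the log--likelihood ratio of $x'$ to $x$ is
\[
\Lambda=\langle\mu(x')-\mu(x),N\rangle-|\mu(x')-\mu(x)|^2/2.
\]
Restarting at $m$ block boundaries changes each $\mu_t(x)$ by at most a number $e_t$, where $\sum_te_t\le cm$. So it changes $\Lambda$ by at most $c\sum_te_t(1+|N_t|)$, uniformly in $x,x'$. Since $\imath=-\ln\sum_{x'}P(x')e^\Lambda$, this proves \eqref{comp}.

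Next, $G=\E\Psi$ with $\Psi=(\sum_{x'}P(x')e^{\Lambda/(1+\rho)})^\rho$, and $|\partial\ln\Psi/\partial N_t|\le\gamma_0$. If $|(\ln\psi)'|\le\gamma_0$, comparison with $\psi(0)$ gives $\E[\psi(N_t)e^{s|N_t|}]\le e^{cs}\E\psi(N_t)$ for bounded $s\ge0$. Applying this one coordinate at a time shows that restarting changes $\ln G$ by at most $c\rho m$. Thus $|C_{mk}(\rho)-mC_k(\rho)|\le cm$ for all $\rho$. This proves (a), with
\begin{equation}\label{gadd}
|C_k(\rho)-kC(\rho)|\le c.
\end{equation}

Let $\tilde W$ be the channel restarted every $k$ letters. Then $D_\alpha(\tilde W(\cdot|x)\|W_n(\cdot|x))\le c\alpha\lceil n/k\rceil$. The LPCB \cite{ACD,AM} states that, for $\alpha>1$,
\[
-\ln P(\calA)\le-\frac\alpha{\alpha-1}\ln Q(\calA)+D_\alpha(Q\|P).
\]
Apply it to the error event and use the sphere--packing bound for $W_k$. With \eqref{gadd}, this gives
\[
E^*(R)\le\frac\alpha{\alpha-1}\sup_{\rho>0}\rho[C(\rho)-R+c/k]+\frac{c\alpha}k.
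\]
Let $k\to\infty$ and then $\alpha\to\infty$ to obtain (b). The proof of (c) in Appendix \ref{a4} applies with \eqref{gadd} in place of \eqref{shift}.

If $C>0$, there are two words of equal length whose mean vectors are arbitrarily far apart. Fix two that can be distinguished with error at most $1/4$, whatever the earlier inputs. Use $m$ frames of that length, and replace each with probability $\eta$ by one of these words, chosen uniformly. By \eqref{super}, capacity drops by at least a positive constant times $m\eta$.

Fix $x$. Let $A,A'$ be the sets of replaced frames in two independent trials, and let $\delta,\delta'$ be the resulting shifts of the mean vector. Changing one frame at a time shows that $\langle\delta,\delta'\rangle\le\sum_{j\in A,\,j'\in A'}\beta_{j-j'}$ for a fixed summable sequence $\beta\ge0$. Averaging first over $A'$ and then over $A$,
\[
e^{D_2(W_n^\eta(\cdot|x)\|W_n(\cdot|x))}=\E e^{\langle\delta,\delta'\rangle}\le\E e^{c\eta|A|}\le e^{c\eta^2m}.
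\]
Since $D\le D_2$, Proposition \ref{cr} gives $\vmin>0$.
\end{proof}

\subsection{Gauss--Markov fading}

Let $Y_t=(\bar h+H_t)X_t+N_t$, where $H_t=aH_{t-1}+bN_t'$, $H_0=0$, $|a|<1$ and $b\ne0$. The variables $N_t,N_t'$ are independent and standard normal. Neither terminal knows $H$.

\begin{proposition}
This channel is almost memoryless, so Theorem \ref{disp} holds for it.
\end{proposition}

\begin{proof}
For $|H_{t-1}|\le K$, the transition law dominates $\epsilon_0\pi$, for some $\epsilon_0>0$ and a fixed law $\pi$. Let $U_t$ contain a coin of bias $\epsilon_0$, a sample from $\pi$, a uniform variable, and $N_t$. If the coin shows heads and $|H_{t-1}|\le K$, let $H_t$ be the sample. Otherwise generate $H_t$ from the uniform variable, so that the overall transition law is correct.

Let $H'$ be the run restarted at the beginning of $B_j$. Call $t\in B_j$ a renewal if the coin shows heads and $|H_{t-1}|,|H'_{t-1}|\le K$. The conditional mean of $H_t^2+H_t'^2$ is $a^2(H_{t-1}^2+H_{t-1}'^2)+2b^2$, and its mean is bounded. For large $K$, the geometric drift theorem \cite[Chapter 15]{MT} therefore shows that any $i$ consecutive times in $B_j$ contain no renewal with probability at most $cr^i$, where $r<1$.

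In each block, mark the times from the first renewal up to, but excluding, the last. Let $Z$ record these two renewals and the inputs at unmarked times. It has a length function with $\|\ell(Z)\|_q\le c_qL$. The marked outputs are common to both runs. The recorded renewals cut the fading paths into conditionally independent pieces. So, given $Z$, the unmarked outputs are independent of the input and the marked outputs. Hence $\imath(X_B;Y_B,Z)=\imath(X_B;\tilde Y,Z)$, and \eqref{side} gives \eqref{comp}.
\end{proof}

\appendix
\section{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Proof of Proposition \ref{clt}}\label{a1}

Fix $k$ and $a\in\{0,\ldots,k-1\}$. Cut each $B$ further after the times congruent to $a$ modulo $k$. Let $T_n^{k,a}=n^{-1/2}\sum_F\xi_F$, summed over the resulting pieces. By \eqref{loc}, orthogonality and \eqref{hyp},
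\begin{equation}\label{approx}
\|T_n-T_n^{k,a}\|_2^2\le ck^{-1/6}+o(1).
\end{equation}
A last block shorter than $k$ contributes only to the $o(1)$ term.

{\it Step 1: all limit points of $\E T_n^2$ lie in $[\vmin,\vmax]$.}
Pass to a subsequence along which the input, shifted by a uniformly random time, converges in law to a stationary process $P$. Let $\mathcal F$ be the family of intervals of length $k$ contained in some $B$. It has $n-o(n)$ members, and each is a piece for exactly one $a$. The other pieces number $o(n)$.

By Lemma \ref{basic}(b), the average of $\Delta_F$ over $\mathcal F$ is at most $c\ln(k+1)+o(1)$. The average of $P_F$ tends to $P_k$. Convexity and continuity give $\Delta(P_k)\le c\ln(k+1)$ for every $k$, so $P\in\calP^*$. Applied to inputs attaining $C_n$, this also shows that $\calP^*$ is nonempty.

By orthogonality,
\[
\frac1k\sum_a\E(T_n^{k,a})^2=\frac1{|\mathcal F|}\sum_{F\in\mathcal F}\frac{V(P_F)}k+o(1).
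\]
Apply Proposition \ref{local}(b) to the uniform mixture of the laws $P_F$. It shows that the square root of the right side is within $ck^{-1/12}+o(1)$ of $\sqrt{V(P_k)/k}$. Now use \eqref{approx} and \eqref{rate}, and let $k\to\infty$. We obtain $\E T_n^2\to v(P)$ along the subsequence.

{\it Step 2: the conditional variance.}
Put $\sigma_n^2=\E[T_n^2|X]$. Suppose that $\calA_n=\{\sigma_n^2<\vmin-\eta\}$ has probability at least $\eta>0$ along a subsequence. Apply Proposition \ref{local}(b) with $J$ the indicator of $\calA_n$, so that $I(J;Y_B)\le\ln2$.

The input conditioned on $\calA_n$ has block deficiencies at most $(\Delta_B+\ln2)/\eta$. It therefore satisfies \eqref{hyp}. Its normalized sum $T_n'$ obeys
\[
\E[(T_n-T_n')^2|\calA_n]\le ch^{-1/5}/\eta\to0.
\]
Step 1 gives $\liminf\E[\sigma_n^2|\calA_n]\ge\vmin$, a contradiction. The same argument applies to $\{\sigma_n^2>\vmax+\eta\}$. So the distance from $\sigma_n^2$ to $[\vmin,\vmax]$ tends to zero in probability.

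{\it Step 3: normality.}
Given $X$, the variable $T_n^{k,0}$ is a sum of independent centered terms. Call its conditional variance $\sigma_{n,k}^2$. For $f$ with three bounded derivatives, Lindeberg's replacement argument and Lemma \ref{basic}(d) give
\[
|\E f(T_n^{k,0})-\E f(\sigma_{n,k}N)|\le c_fn^{-3/2}\sum_F\E|\xi_F|^3\to0.
\]
Also $\|\sigma_n-\sigma_{n,k}\|_2\le\|T_n-T_n^{k,0}\|_2$. By \eqref{approx}, $\E f(T_n)-\E f(\sigma_nN)\to0$. With Step 2, this identifies the weak limits.

For fixed $k$, the sequence $T_n^{k,0}$ is bounded in $L^4$, by Burkholder's inequality. So \eqref{approx} also gives uniform integrability of $T_n^2$. \qed

\subsection{Proof of Theorem \ref{disp}}\label{a2}

{\it Direct part.} Choose $P\in\calP^*$ with $v(P)=V_\epsilon$, use the input $P_n$, and take $h=n$. By \eqref{opt}, Proposition \ref{clt} applies. Uniform integrability gives $\E\sigma^2=V_\epsilon$ for every weak limit. Since $V_\epsilon$ is an endpoint of $[\vmin,\vmax]$, we have $\sigma^2=V_\epsilon$ almost surely. By Lemma \ref{basic}(a),(c),
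\[
\frac{\imath(X;Y)-nC}{\sqrt n}\ \Longrightarrow\ \sqrt{V_\epsilon}\,N.
\]
Feinstein's lemma (see \cite{PPV}) provides $M$ codewords with maximal error at most
\[
\Pr\{\imath\le\ln M+n^{1/4}\}+e^{-n^{1/4}}.
\]
This is eventually below $\epsilon$ if $\ln M=nC+t\sqrt n+O(1)$ and $t<\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$.

{\it Converse.} A code with average error $\epsilon$ has a fixed fraction of messages with error at most $\epsilon+\eta$. Also, $\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$ is continuous in $\epsilon$. It thus suffices to treat maximal error. Suppose that for infinitely many $n$ there is a code with maximal error at most $\epsilon$ and
\[
\ln M\ge nC+t\sqrt n,\qquad t>\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon).
\]
Constants may now depend on $t$ and $\epsilon$.

Let $X$ be the codeword of a uniform message $w$. Use blocks of length $h=\lceil n^{0.55}\rceil$, so that $L=o(\sqrt n)$. Put $\bar\Delta=\sum_B\Delta_B$. By \eqref{comp}, and by \eqref{llr} applied to the variable $\kappa$ in the proof of Lemma \ref{basic},
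\[
\imath(X;Y)\le\Lambda:=\sum_B\imath_B+\zeta,\qquad\text{where }\|\zeta\|_2\le cL.
\]
Let $q_w$ be the probability of the decoding region of $w$ under the output law. Then $\sum_wq_w\le1$, and for every $\gamma$,
\begin{equation}\label{meta}
\Pr\{\Lambda\le\gamma\,|\,w\}\le\epsilon+e^\gamma q_w.
\end{equation}

We first verify \eqref{hyp}. Let $\mu_w$ and $s_w$ be the conditional mean and standard deviation of $\Lambda$. Chebyshev's inequality and \eqref{meta} give $(1-\epsilon)/2\le q_we^{\mu_w+cs_w}$. Take logarithms and average over $w$. By concavity of the logarithm,
\[
\ln M\le\E\Lambda+c\,\E s_w+c\le nC-\bar\Delta+c\Big\|\sum_B\xi_B\Big\|_2+o(\sqrt n).
\]
By \eqref{loc} with $k=1$, we have $\|\sum_B\xi_B\|_2^2\le c(n+\bar\Delta h^{4/5})$. Hence $\bar\Delta\le c\sqrt n+c\sqrt{\bar\Delta\,n^{0.44}}$, and so $\bar\Delta=O(\sqrt n)$. Thus $h^{4/5}\bar\Delta=O(n^{0.94})$, and Proposition \ref{clt} applies.

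By Lemma \ref{basic}(a),(c), the variable $(\Lambda-nC)/\sqrt n$ is at most $T_n$ plus a term tending to zero in probability. Average \eqref{meta} with $\gamma=\ln M-n^{1/4}$, and pass to a weak limit. This gives $\Pr\{\sigma N<t\}\le\epsilon$. But by the choice of $t$ and $V_\epsilon$, we have $\Pr\{\sqrt v\,N<t\}>\epsilon$ for every $v\in[\vmin,\vmax]$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{rel}(a),(b)}\label{a3}

Fix $P$ and write $G(W)=G(W,P)$, allowing kernels of total mass less than one. The functional $G$ is monotone, homogeneous of degree one, and not decreased by output processing. The reverse Minkowski inequality, subadditivity of $x^{1/(1+\rho)}$ and H\"older's inequality give
\begin{equation}\label{sum}
\sum_{i=1}^rG(W_i)\le G\Big(\sum_{i=1}^rW_i\Big)\le r^\rho\sum_{i=1}^rG(W_i).
\end{equation}

{\it The initial state.} We claim that for finite $\rho\le\rho_0$, all $k\ge\nu$ and all states $s,s'$,
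\begin{equation}\label{init}
G(W_k^{s'})\le c_\rho(k+1)^{1+2\rho}G(W_k^s).
\end{equation}
Run the channel from $s'$. Let $j\ge1$ be the first index for which the state at time $j\nu$ is accessible for the preceding $\nu$ inputs. Split $W_k^{s'}$ into parts $W^{(j)}$, $j\le k/\nu$, and a remainder. Split $W^{(j)}$ further according to the input prefix $u\in\calX^{j\nu}$, the state $s''$ at time $j\nu$, and the length of the output so far.

Let $K_{u,s''}$ be the kernel that vanishes on inputs not starting with $u$, and otherwise gives the output after time $j\nu$ from state $s''$. Deleting the known number of initial output letters turns a part of mass $\pi$ into $\pi K_{u,s''}$. So its $G$ is at most $\pi G(K_{u,s''})$. For fixed $u$, these masses sum to at most $\theta^{j-1}$.

The run from $s$ is also in $s''$ at time $j\nu$ with probability at least $p$. Hence $G(W_k^s1_u)\ge p\,G(K_{u,s''})$, where $1_u$ restricts to inputs with prefix $u$. Using both sides of \eqref{sum}, and then \eqref{rho0},
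\[
G(W^{(j)})\le\big(c(k+1)|\calX|^{j\nu}\big)^\rho\theta^{j-1}p^{-1}G(W_k^s)\le c_\rho(k+1)^\rho G(W_k^s).
\]
The remainder has $G$ at most $\theta^{\lfloor k/\nu\rfloor}\le c_\rho|\calX|^{-\rho k}\le c_\rho G(W_k^s)$. Another use of \eqref{sum} proves \eqref{init}.

{\it A memoryless reference.} Let $\tilde W$ have input $(s,x)\in\calS\times\calX^k$. Its output is that of $W_k^s(\cdot|x)$ together with the final state. In \eqref{radius}, use the uniform mixture of the optimal laws for the channels $W_k^s$, times the uniform law on $\calS$. With \eqref{init}, this gives
\begin{equation}\label{ref}
C_k(\rho)\le C(\tilde W,\rho)\le C_k(\rho)+c_\rho\ln(k+1).
\end{equation}

Write $n=m(k+\nu)+r$ with $0\le r<k+\nu$. Divide time into $m$ frames, each of $\nu$ guard letters followed by $k$ data letters, and a tail of $r$ letters. Fix the pattern $g$ of guard and tail letters. Choose an accessible state $s_j$ for the $j$-th guard. For all inputs with pattern $g$ and data blocks $x_j$,
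\begin{equation}\label{dom}
W_n(\cdot|x)\ge p^m\,\mathcal K_g\Big(\bigotimes_{j=1}^m\tilde W(\cdot|s_j,x_j)\Big).
\end{equation}
Here the kernel $\mathcal K_g$ draws each guard output given the states at its two ends, draws the tail output, and concatenates. It does not depend on the data letters.

For any $P$, some pattern has $P(g)\ge|\calX|^{-m\nu-r}$. By \eqref{dom} and additivity,
\[
G(W_n,P)\ge p^mP(g)^{1+\rho}e^{-\rho mC(\tilde W,\rho)}.
\]
Thus $\limsup C_n(\rho)/n\le(C_k(\rho)+c_\rho\ln(k+1))/k$ for every $k\ge\nu$. So the limit exists. By \eqref{init}, it does not depend on the initial state. This proves (a).

Now take a code of rate $R$ and average error $P_e$. Keep its better half, and then the most common pattern $g$. By \eqref{dom}, we obtain a code for $m$ memoryless uses of $\tilde W$, with error at most $2p^{-m}P_e$. For large $n$ its rate exceeds $r_k+1/2$, where $r_k=(k+\nu)R-\nu\ln|\calX|-1$. The sphere--packing bound gives
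\[
(k+\nu)E^*(R)\le\ln(1/p)+\sup_{\rho>0}\rho[C(\tilde W,\rho)-r_k].
\]
If $R>C(\rho_1)$, then $C(\tilde W,\rho_1)<r_k$ for large $k$. The supremum may then be restricted to $\rho\le\rho_1$. There, by \eqref{ref} and the Lipschitz bound, $\rho\,C(\tilde W,\rho)/k$ converges uniformly to $\rho\,C(\rho)$. This proves the upper bound in (b). The random coding bound for $W_n$ gives the matching lower bound in \eqref{exact}. \qed

\subsection{Proof of Theorem \ref{rel}(c)}\label{a4}

Throughout, $t=\rho/(1+\rho)$ and $\rho$ is small.

{\it Reduction to one block.} With $\lambda$ from Lemma \ref{fsc}, define $\rho^\pm$ by $1/\rho^\pm=1/\rho\mp1/\lambda$. Put $t'=\rho^-/(1+\rho^-)$, so that $1/t'=1/t+1/\lambda$.

Let $A=\ln(dW_n(\cdot|x)/dQ)(Y)$. The log--likelihood ratio of $(Y,Z)$ with respect to $Q\times e^{-\ell}$ is at most $A+\ell(Z)$. H\"older's inequality, used as in the LPCB, gives
\[
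-\frac1t\ln\E e^{-t(A+\ell(Z))}\le-\frac1{t'}\ln\E e^{-t'A}+\frac1\lambda\ln\E e^{\lambda\ell(Z)}.
\]
By \eqref{radius} and Lemma \ref{fsc} with $m$ blocks of length $k$,
\[
mC_k(\rho)\le C_{mk}(\rho^-)+cm\ln(k+1).
\]
Interchanging $Y$ and $\tilde Y$ gives $C_{mk}(\rho)\le mC_k(\rho^-)+cm\ln(k+1)$. Letting $m\to\infty$,
\begin{equation}\label{shift}
C_k(\rho^+)-c\ln(k+1)\le kC(\rho)\le C_k(\rho^-)+c\ln(k+1).
\end{equation}

Fix $K>0$, and let $\rho\to0$ and $k\to\infty$ with $\rho k/\ln k\to K$. We shall prove that
\begin{equation}\label{one}
\big|C_k(\rho)-kC+\rho k\vmin/2\big|\le c\ln k+o(\rho k),
\end{equation}
with $c$ independent of $K$. Since $\rho^\pm/\rho\to1$, \eqref{shift} and \eqref{one} give
\[
|C(\rho)-C+\rho\vmin/2|\le c\rho/K+o(\rho).
\]
The expansion in (c) follows because $K$ is arbitrary.

To prove \eqref{one}, note that $G=\E[(\E[e^{-t\imath}|Y])^{1+\rho}]$. Jensen's inequality therefore gives
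\begin{equation}\label{jensen}
(\E e^{-t\imath})^{1+\rho}\le G(W_k,P)\le\E e^{-\rho\imath}.
\end{equation}

{\it Lower bound.} Choose $P\in\calP^*$ with $v(P)=\vmin$. Let $\imath=d+\xi$ be the information density of $P_k$, decomposed as in Section \ref{sec3}. By Lemma \ref{basic}(c) and \eqref{opt}, the input event $\calA=\{d\ge C_k-k^{1/4}\}$ has probability tending to one. Write $\E'$ for expectation given $\calA$, and put $\omega=\imath-\E'\imath$. Then
\[
kC-c\ln k\le\E'\imath\le C_k+c.
\]
Given $\calA$, every $L^q$ norm of $d-C_k$ is $O(k^{1/4})$. Hence
\[
\E'\omega^2\le k(\vmin+o(1)),\qquad(\E'|\omega|^q)^{1/q}\le c_qk^{7/10}.
\]
So the conditional probability of $\{\omega<-k^{4/5}\}$ decays faster than any power of $k$. Since $\E e^{-2\rho\imath}\le1$, the quantity $\E'e^{-2\rho\omega}$ grows at most polynomially. H\"older's inequality now gives $\E'[\omega^2e^{-\rho\omega};\,\omega<-k^{4/5}]\to0$. As $\rho k^{4/5}\to0$, Taylor's formula yields
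\[
\E'e^{-\rho\omega}\le1+\rho^2k(\vmin+o(1))/2.
\]
The information density of $P_k(\cdot|\calA)$ is at least $\imath+\ln\Pr(\calA)$. Using this input in \eqref{jensen},
\begin{equation}\label{low}
C_k(\rho)\ge kC-c\ln k-\rho k(\vmin+o(1))/2.
\end{equation}

{\it Upper bound.} Let $P$ now attain $C_k(\rho)$. By \eqref{jensen},
\begin{equation}\label{up}
C_k(\rho)\le-t^{-1}\ln\E e^{-t\imath}\le I(P).
\end{equation}
So \eqref{low} implies $\Delta(P)=O(\ln k)$, and Proposition \ref{clt} applies with a single block. Put $\omega=\imath-I(P)$. By Lemma \ref{basic}(c), $\omega/\sqrt k-T_k\to0$ in probability.

We have $e^{-u}\ge1-u+u^2e^{-|u|}/2$ for all $u$, and $t\sqrt k\to0$. Fatou's lemma along weakly convergent subsequences therefore gives
\[
\E e^{-t\omega}\ge1+t^2k(\vmin-o(1))/2.
\]
By \eqref{up}, $C_k(\rho)\le C_k-\rho k(\vmin-o(1))/2$. This completes the proof of \eqref{one}.

Finally, suppose that $\vmin>0$. The expansion and monotonicity show that $C(\rho)<C$ for all $\rho\in(0,\bar\rho]$. Hence the maximizers in \eqref{exact} tend to zero as $R\uparrow C$. Maximizing $\rho(C-R)-\rho^2(\vmin+o(1))/2$ gives the stated quadratic law. \qed

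\end{document}
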